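\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\dv}{div}

\title[Electrodiffusion limit for a weakly ionized gas]{From the Vlasov--Poisson--Boltzmann system for a weakly ionized gas to the Navier--Stokes--Nernst--Planck equations}
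\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a three-dimensional gas made of neutral molecules and of any number of charged species. The particles interact through hard-sphere collisions and through their electric field, in the presence of an external magnetic field. The Knudsen and Mach numbers are $\eps$ and the degree of ionization is $\eps^2$.

We prove that, as $\eps\to0$, renormalized solutions converge along subsequences to weak solutions of the Navier--Stokes--Nernst--Planck--Poisson system, with diffusion matrices of Hall type. The result is global in time and holds for all data of bounded free energy. In particular the ion densities need not be close to constants. The main obstacle is that the free energy does not control the ion currents. We overcome it by renormalizing twice, first the distribution function and then its density averaged slightly above the mean free path.

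\smallskip
\noindent\textsc{Keywords.} Weakly ionized gas; Vlasov--Poisson--Boltzmann; Nernst--Planck; Navier--Stokes; magnetic field; renormalized solutions.

\smallskip
\noindent\textsc{AMS subject classifications.} 35Q20, 35Q83, 35Q35, 35B25, 82D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a weakly ionized gas, a small population of charged particles drifts and diffuses through a neutral gas and drags it along. The usual macroscopic model couples Nernst--Planck equations for the ion densities, the Poisson equation, and the incompressible Navier--Stokes equations with an electric force. The same system describes dilute electrolytes, and its analysis is well developed \cite{CI,FS}. Its link with kinetic theory is classical at the formal level \cite{CC,GG}. Its two halves have also been justified separately: drift-diffusion equations for charges in a prescribed bath at rest \cite{MT,EM}, and the Navier--Stokes equations for a gas without charges \cite{GS04,GS09}. To our knowledge the coupled system has not been derived from a kinetic model. We derive it here from the Boltzmann equation for mixtures, in three dimensions and for large data.

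Our starting point is the method used by Herda \cite{H} for the massless electron limit. There, the dissipation of one free energy controls every singular term of the renormalized equation. This includes a magnetic force as strong as the collisions, because that force vanishes on the equilibria. In our problem the bath is itself an unknown. It moves and may have holes, and where it has holes nothing slows the ions down. A new argument is therefore needed to obtain their continuity equations.

\subsection{The physical model}

The gas fills a periodic box. Species $0$ is neutral. Species $j\in\{1,\dots,I\}$, called ions, have charges $z_je\neq0$, and we set $z_0=0$. All masses $m_j$ are positive. The distribution functions $F_j(t,x,v)$ solve
\[
\partial_tF_j+v\cdot\nabla_xF_j+\frac{z_je}{m_j}(-\nabla_x\phi+v\times B)\cdot\nabla_vF_j=\sum_{k=0}^IQ_{jk}(F_j,F_k),\qquad
-\epsilon_0\Delta_x\phi=e\sum_jz_j\int F_j\,dv.
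\]
The field $B=B(x)$ is given. Collisions are those of hard spheres:
\begin{gather*}
Q_{jk}(F_j,F_k)=\sigma_{jk}\iint_{\R^3\times\mathbb S^2}(F_j'F_{k*}'-F_jF_{k*})\,|(v-v_*)\cdot\omega|\,dv_*d\omega,\\
v'=v-\frac{2m_k}{m_j+m_k}((v-v_*)\cdot\omega)\omega,\qquad v_*'=v_*+\frac{2m_j}{m_j+m_k}((v-v_*)\cdot\omega)\omega .
\end{gather*}
Stars and primes on a function of velocity indicate where it is evaluated. We assume $\sigma_{jk}=\sigma_{kj}\ge0$ and $\sigma_{j0}>0$ for all $j\geq 0$. Collisions between ions may thus be kept or dropped.

\subsection{Scaling}

Let $L_0$ be the size of the box, $\Theta_0$ the temperature, and $V_0=(k_B\Theta_0/m_0)^{1/2}$. We measure lengths by $L_0$, masses by $m_0$, velocities by $V_0$ and the potential by $k_B\Theta_0/e$. The mean free path in the neutral gas is $\eps L_0$. The neutral wind has speed of order $\eps V_0$, and the unit of time is $L_0/(\eps V_0)$.

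The ratio of the ion density to the neutral density is $\eps^2$. With this choice the ion pressure is comparable to the dynamic pressure of the wind, so each component acts on the other at leading order. Finally, the Debye length is $L_0$ and the Larmor radius is $\eps L_0$. As in \cite{H}, gyration and collisions then have comparable frequencies.

\subsection{The mathematical model}

On $\T^3=\R^3/\mathbb Z^3$, with $m_0=1$, the scaled system is
\begin{equation}\label{VPB}
\left\{\begin{aligned}
&\eps\partial_tf_j^\eps+v\cdot\nabla_xf_j^\eps+\frac{z_j}{m_j}E^\eps\cdot\nabla_vf_j^\eps+\frac1\eps\Omega_jf_j^\eps
=\frac1\eps Q_{j0}(f_j^\eps,f_0^\eps)+\eps\sum_{k\ge1}Q_{jk}(f_j^\eps,f_k^\eps),\\
&E^\eps=-\nabla_x\phi^\eps,\qquad \dv E^\eps=\varrho^\eps:=\sum_{j\ge1}z_jn_j^\eps,\qquad n_j^\eps=\int f_j^\eps\,dv,
\end{aligned}\right.
\end{equation}
for $0\le j\le I$, where $\Omega_j=\frac{z_j}{m_j}(v\times B)\cdot\nabla_v$ and $B\in W^{1,\infty}(\T^3)$. Let
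\[
M_j=\Big(\frac{m_j}{2\pi}\Big)^{3/2}e^{-m_j|v|^2/2},\qquad G_j=\frac{f_j^\eps}{M_j},\qquad \av{h}_j=\int hM_j\,dv,\qquad w=1+|v|.
\]
For a function $\Phi$ of $(v,v_*,\omega)$ we write
\[
\I_{jk}[\Phi]=\sigma_{jk}\iint\Phi\,|(v-v_*)\cdot\omega|M_{k*}\,dv_*d\omega,\qquad \int\Phi\,d\mu_{jk}=\av{\I_{jk}[\Phi]}_j .
\]
Put $\Lambda_{jk}=G_j'G_{k*}'-G_jG_{k*}$ and $H(y)=y\ln y-y+1$. Let $a_{jk}\in\{0,1,2\}$ be the number of indices in the pair $(j,k)$ that equal $0$. The free energy and its dissipation are
\begin{align*}
\mathcal F^\eps&=\int_{\T^3}\Big(\frac1{\eps^2}\av{H(G_0)}_0+\sum_{j\ge1}\av{H(G_j)}_j+\frac12|E^\eps|^2\Big)dx,\\
\mathcal D^\eps&=\frac14\sum_{j,k\ge0}\eps^{-2a_{jk}}\int_{\T^3}\int\Lambda_{jk}\ln\frac{G_j'G_{k*}'}{G_jG_{k*}}\,d\mu_{jk}\,dx .
\end{align*}
For smooth solutions the $H$ theorem reads $\frac{d}{dt}\mathcal F^\eps+\mathcal D^\eps=0$.

\begin{defi}\label{D1}
Nonnegative functions $f_0^\eps,\dots,f_I^\eps$ form a renormalized solution of \eqref{VPB} with data $f_j^{\eps,\ini}$ if the following holds.
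\begin{enumerate}
\item[\textbf{1)}] For almost every $t>0$, each species has its initial total mass, and the Poisson equation is satisfied.
\item[\textbf{2)}] For almost every $t>0$, $\mathcal F^\eps(t)+\int_0^t\mathcal D^\eps\le\mathcal F^{\eps,\ini}$.
\item[\textbf{3)}] For every smooth $\beta$ on $[0,\infty)$ that is constant for large arguments,
\begin{multline}\label{ren}
\Big(\eps\partial_t+v\cdot\nabla_x+\frac{z_j}{m_j}E^\eps\cdot\nabla_v+\frac1\eps\Omega_j\Big)\beta(G_j)-z_j(E^\eps\cdot v)G_j\beta'(G_j)\\
=\beta'(G_j)\Big(\frac1\eps\I_{j0}[\Lambda_{j0}]+\eps\sum_{k\ge1}\I_{jk}[\Lambda_{jk}]\Big)
\end{multline}
in distributions on $[0,\infty)\times\T^3\times\R^3$, with initial value $\beta(G_j^\ini)$.
\end{enumerate}
\end{defi}

\begin{rema}
This is the DiPerna--Lions notion of solution \cite{DL}. Equation \eqref{ren} follows from the usual equations for $\beta(f_j^\eps)$, by approximating $(f,v)\mapsto\beta(f/M_j(v))$ locally in $v$ by sums of tensor products. No local conservation law is assumed.

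Such solutions are constructed in \cite{L,Mi} with the Poisson coupling, in \cite{LN} for mixtures with different masses, and in \cite[Chapter 4]{AS} with a given force such as $v\times B$. These references treat the three features of \eqref{VPB} separately. We do not repeat the construction for their combination. Our theorem is a statement about every family of renormalized solutions, however obtained.
\end{rema}

\subsection{Main result}

We first define the transport coefficients. Let $\mathcal Lh=\I_{00}[h+h_*-h'-h_*']$ and $A=v\otimes v-\frac13|v|^2\mathrm{Id}$. There is a unique $\hat A\in L^2(wM_0\,dv)$ orthogonal to $1,v,|v|^2$ with $\mathcal L\hat A=A$, and it is a radial multiple of $A$ (see \cite{GS09}). The viscosity is $\nu=\frac1{10}\av{\hat A:A}_0>0$.

For $j\ge1$ set $\mathfrak a_j(h,\varphi)=\frac12\int(h'-h)(\varphi'-\varphi)\,d\mu_{j0}$. The linear hard-sphere operator is coercive \cite{Gr,LMT}:
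\begin{equation}\label{gapj}
\av{w(h-\av h_j)^2}_j\le C\,\mathfrak a_j(h,h).
\end{equation}
Let $V_j$ be the space of functions in $L^2(wM_j\,dv)$ of the form $v\cdot c(|v|)$. The operator $\Omega_j$ maps $V_j$ boundedly into itself and is skew-symmetric. By the Lax--Milgram theorem, for each $\mathsf e\in\R^3$ there is a unique $\chi\in V_j$ with
\begin{equation}\label{cell}
\mathfrak a_j(\chi,\varphi)+\av{\varphi\,\Omega_j\chi}_j=\av{\varphi\,v\cdot\mathsf e}_j\quad\text{for all }\varphi\in V_j.
\end{equation}
We define the matrix $D_j(x)$ by $D_j\mathsf e=\av{v\chi}_j$. It is bounded. Testing \eqref{cell} with $\chi$ and with $v\cdot \mathsf e$ gives $\mathsf e\cdot D_j\mathsf e=\mathfrak a_j(\chi,\chi)\ge c|\mathsf e|^2/(1+|B|^2)$.

The limit system is
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\partial_tn_j+\dv J_j=0,\qquad J_j=n_ju-D_j\big(\nabla n_j-z_jn_j(E+u\times B)\big),\\
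&\partial_tu+\dv(u\otimes u)+\nabla p=\nu\Delta u+\sum_{j\ge1}z_j(n_jE+J_j\times B),\qquad\dv u=0,\\
&E=-\nabla\phi,\qquad\dv E=\varrho:=\sum_{j\ge1}z_jn_j .
\end{aligned}\right.
\end{equation}

\begin{rema}
If $B=0$, each $D_j$ is a positive number and \eqref{lim} is the standard Navier--Stokes--Nernst--Planck--Poisson system. Otherwise $D_j$ contains the parallel, Pedersen and Hall mobilities.
\end{rema}

\begin{defi}\label{D2}
We call $(u,n_1,\dots,n_I,E)$ a weak solution of \eqref{lim} if, for every $T>0$,
\begin{enumerate}
\item[\textbf{1)}] $n_j\geq0$, the functions $u$ and $\sqrt{n_j}$ lie in $L^\infty(0,T;L^2_x)\cap L^2(0,T;H^1_x)$, and $E\in L^\infty(0,T;L^2_x)$;
\item[\textbf{2)}] $\varrho$ and $W_j:=2\nabla\sqrt{n_j}-z_j\sqrt{n_j}(E+u\times B)$ lie in $L^2((0,T)\times\T^3)$;
\item[\textbf{3)}] $n_ju$, $n_jE$ and $J_j$ are integrable, and \eqref{lim} holds in distributions with its initial data, the momentum equation being tested with divergence-free fields.
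\end{enumerate}
\end{defi}

Let $\mathbb P$ be the Leray projection. We assume that the data are nonnegative and satisfy
\begin{gather}
\int_{\T^3}\varrho^{\eps,\ini}dx=0,\qquad\sup_\eps\mathcal F^{\eps,\ini}<\infty,\tag{A1}\label{A1}\\
n_j^{\eps,\ini}\to n_j^\ini\ \ (j\ge1),\qquad\mathbb P\Big(\frac1\eps\int vf_0^{\eps,\ini}dv\Big)\to u^\ini\qquad\text{in distributions}.\tag{A2}\label{A2}
\end{gather}
Given \eqref{A1}, condition \eqref{A2} always holds along a subsequence.

\begin{theo}\label{main}
Assume \eqref{A1} and \eqref{A2}, and consider any renormalized solutions of \eqref{VPB}. Every sequence $\eps\to0$ has a subsequence along which, for all $T>0$ and $j\ge1$,
\[
\begin{aligned}
&f_j^\eps\to n_jM_j&&\text{strongly in }L^1((0,T)\times\T^3\times\R^3),\\
&\textstyle\eps^{-1}\int vf_0^\eps\,dv\to u&&\text{weakly in }L^1((0,T)\times\T^3),\\
&E^\eps\to E&&\text{strongly in }L^p((0,T)\times\T^3),\quad1\le p<2 .
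\end{aligned}
\]
The limit is a weak solution of \eqref{lim} with data $(u^\ini,n_j^\ini)$. For almost every $t$ it satisfies
\begin{equation}\label{energy}
\int_{\T^3}\Big(\frac{|u|^2+|E|^2}2+\sum_{j\ge1}H(n_j)\Big)(t)\,dx+\int_0^t\!\!\int_{\T^3}\Big(\nu|\nabla u|^2+\sum_{j\ge1}W_j\cdot D_jW_j\Big)\le\liminf_{\eps\to0}\mathcal F^{\eps,\ini}.
\end{equation}
\end{theo}

\begin{rema}
Every globally neutral macroscopic state of finite free energy is reached, by taking $f_0^{\eps,\ini}=M_0(v-\eps u^\ini)$ and $f_j^{\eps,\ini}=n_j^\ini M_j$. The right-hand side of \eqref{energy} is then the free energy of that state. The theorem also allows ill-prepared data.
\end{rema}

For a prescribed bath at rest, diffusion limits with Poisson coupling were obtained by Poupaud and Soler \cite{PS}, Masmoudi and Tayeb \cite{MT}, and El Ghani and Masmoudi \cite{EM}. Wu, Lin and Liu \cite{WLL} treated several species. A strong magnetic field was included by Ben Abdallah and El Hajj \cite{BE} for a given electric field, and by Herda \cite{H} for a self-consistent one with Fokker--Planck collisions. In these nonlinear problems the dissipation bounds the current in $L^1$, so the continuity equation passes directly to the limit.

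The Navier--Stokes limit of renormalized solutions was initiated by Bardos, Golse and Levermore \cite{BGL} and proved by Golse and Saint-Raymond \cite{GS04,GS09}; see also \cite{LeMa}. Ars\'enio and Saint-Raymond \cite{AS} developed this theory for charged gases. There all species are close to a global Maxwellian, so the conductivity in Ohm's law is constant and the Nernst--Planck nonlinearity does not appear. Limits in which particles diffuse in a fluid that already obeys the Navier--Stokes equations are studied in \cite{GJV,CJ}. Limits of Boltzmann mixtures in which a heavy species stays kinetic are studied in \cite{BDGR,LX}. Neither of these settings has an electric coupling.

We borrow from several of these works. For the neutral gas we follow Golse and Saint-Raymond \cite{GS02,GS09}, and we filter acoustic waves as Lions and Masmoudi do \cite{LiMa}. We give full proofs because of the additional collision terms. The compactness of the ion densities and the identification of their fluxes follow \cite{MT,H}. We write Herda's magnetic cancellation in a form that needs no velocity derivative, so that it applies to Boltzmann collisions. The main new argument is the derivation of the continuity equations. The truncation that yields regularity for arbitrarily many charges also seems to be new.

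Section \ref{apriori} collects the uniform estimates and Section \ref{compact} proves compactness. In Section \ref{limits} we identify the fluxes and obtain the momentum equation. Section \ref{regularity} improves the regularity of the limit. Section \ref{continuity} establishes the continuity equations and concludes.

\section{A priori estimates}\label{apriori}

We fix $T>0$ and set $\Q=(0,T)\times\T^3$. The parameter $\eps$ runs along a sequence, and subsequences are extracted without mention. We write $L^p$ for $L^p(\Q)$, and $\LL^p(\mathfrak m)$ for the space associated with the measure $dt\,dx\,\mathfrak m$. The symbol $o_p(1)$ denotes a family tending to $0$ in $L^p$, and $O_1(\eps)$ a family whose $L^1$ norm is $O(\eps)$.

Each $\mu_{jk}$ is finite, invariant under $(v,v_*)\mapsto(v',v_*')$, and bounded by $Cww_*M_jM_{k*}\,dv\,dv_*d\omega$. The following quantities depend on $\eps$:
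\begin{gather*}
g=\frac2\eps(\sqrt{G_0}-1),\qquad q_{jk}=\eps^{-a_{jk}}\Big(\sqrt{G_j'G_{k*}'}-\sqrt{G_jG_{k*}}\Big),\\
Z^2=\av{g^2}_0,\qquad Y^2=\sum_{j,k}\int q_{jk}^2\,d\mu_{jk}.
\end{gather*}
The function $q_{jk}$ is odd under $(v,v_*)\mapsto(v',v_*')$, and
\begin{equation}\label{fact}
\Lambda_{jk}=2\eps^{a_{jk}}\sqrt{G_jG_{k*}}\,q_{jk}+\eps^{2a_{jk}}q_{jk}^2 .
\end{equation}

\begin{prop}\label{bounds}
The functions $\eps^{-2}\av{H(G_0)}_0$, $Z^2$, $|E^\eps|^2$ and, for $j\geq1$, $\av{H(G_j)+w^2G_j}_j$ and $H(n_j^\eps)$ are bounded in $L^\infty(0,T;L^1_x)$. Moreover $\int Y^2dx\le\mathcal D^\eps$, so $Y$ is bounded in $L^2$.
\end{prop}

\begin{proof}
Combine the free energy inequality with Jensen's inequality and with
\[
(\sqrt y-1)^2\le H(y),\qquad yr\le H(y)+e^r,\qquad4(\sqrt y-\sqrt r)^2\le(y-r)\ln(y/r).\qedhere
\]
\end{proof}

By \eqref{fact}, the right-hand side of \eqref{ren} belongs to $\LL^1(M_j)$. We may therefore integrate \eqref{ren} against $M_j\,dv$.

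\subsection{Relaxation of the neutral gas}

Let $\Pi$ be the orthogonal projection of $L^2(M_0\,dv)$ onto the span of $1,v,|v|^2$. We write
\[
\Pi g=\alpha^\eps+u^\eps\cdot v+\tfrac12\theta^\eps|v|^2,\qquad\text{so that}\quad|\Pi g|\le CZw^2 .
\]
We use the spectral gap for a bounded collision kernel \cite{Gr,BM}:
\begin{equation}\label{gap0}
\av{(h-\Pi h)^2}_0\le C\int|h'+h_*'-h-h_*|^2\frac{d\mu_{00}}{1+|v-v_*|}.
\end{equation}

\begin{lem}\label{relax0}
Let $\mathcal B=\{\eps|g|>1/2\}$ and $U=Z^2\min(1,\eps Z)+\eps Y^{3/2}$. For every $k\ge2$, almost everywhere in $\Q$,
\begin{enumerate}
\item[\textbf{(a)}] $\av{(g-\Pi g)^2}_0^{1/2}\le C\eps(Y+Z^2)$,
\item[\textbf{(b)}] $\eps^{-2}\av{e^{kw}\one_{\mathcal B}}_0+\av{w^k(g\one_{\mathcal B^c}-\Pi g)^2}_0\le C_kU$,
\item[\textbf{(c)}] $\av{wg^2\one_{\mathcal B}}_0\le C_kU+Ck^{-1}\eps^{-2}\av{H(G_0)}_0$.
\end{enumerate}
In particular $g$ is bounded in $\LL^2(wM_0)$.
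\end{lem}

\begin{proof}
\textbf{(a)} Insert in \eqref{gap0} the identity
\begin{equation}\label{bil}
g'+g_*'-g-g_*=2\eps q_{00}-\frac\eps2(g'g_*'-gg_*).
\end{equation}

\smallskip\noindent\textbf{(b)} On $\mathcal B$ we have $\eps|\Pi g|>1/4$ or $\eps|g-\Pi g|>1/4$. Chebyshev's inequality and (a) give $\av{\one_{\mathcal B}}_0\le\min(1,C\eps^4(Z^4+Y^2))$. Hence $\av{\one_{\mathcal B}}_0^{3/4}\le C\eps^2U$. H\"older's inequality now bounds the first term. It also gives
\[
\av{w^k(\Pi g)^2\one_{\mathcal B}}_0\le C_kZ^2\min(1,\eps^2U)\le C_kU .
\]
The function $d=(g-\Pi g)\one_{\mathcal B^c}$ satisfies $|d|\le\eps^{-1}+CZw^2$. If $\eps Z>1$, then $\av{w^kd^2}_0\le C_kZ^2\le C_kU$. If $\eps Z\le1$, then
\[
\av{w^kd^2}_0\le\av{d^2}_0^{3/4}\av{w^{4k}d^2}_0^{1/4}\le C_k\,\eps^{3/2}(Y+Z^2)^{3/2}\eps^{-1/2}\le C_kU.
\]

\smallskip\noindent\textbf{(c)} We have $\eps^2g^2\le4(1+G_0)$. Where $G_0\le e^{kw}$ we use (b). Elsewhere $wG_0\le2H(G_0)/k$.
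\end{proof}

\subsection{Relaxation of the ions}

Whenever an ion species $j$ is fixed we drop its index, and we write $s=\sqrt G$, $q=q_{j0}$, $\mu=\mu_{j0}$ and $\I=\I_{j0}$. Let $\mathcal O=\{\eps|g_*|\le1,\ \eps|g_*'|\le1\}$.

\begin{lem}\label{relaxj}
Let $F\in C^1([0,\infty))$ be constant for large arguments, and set $r_F=\eps^{-1}(F(s)-\av{F(s)})$. Then
\[
r_F'-r_F=\tau q+\tau_1(g_*-g_*')+\tau_2,
\]
with $|\tau|\le2\|F'\|_\infty$, $|\tau_1|\le C_F$ and $|\tau_2|\le C_F(|g_*|+|g_*'|)\one_{\mathcal O^c}$. In particular $r_F$ is bounded in $\LL^2(wM)$.
\end{lem}

\begin{proof}
Outside $\mathcal O$ take $\tau=\tau_1=0$ and use that $F$ is bounded. On $\mathcal O$ put $\hat s=s\sqrt{G_{0*}/G_{0*}'}\in[s/3,3s]$. Then
\begin{equation}\label{shat}
s'-\hat s=\frac{\eps q}{\sqrt{G_{0*}'}},\qquad\hat s-s=\frac{\eps s(g_*-g_*')}{2\sqrt{G_{0*}'}} .
\end{equation}
With $F[\cdot,\cdot]$ the difference quotient, take $\tau_2=0$ and
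\[
\tau=\frac{F[s',\hat s]}{\sqrt{G_{0*}'}},\qquad\tau_1=\frac{sF[\hat s,s]}{2\sqrt{G_{0*}'}} .
\]
The function $\tau_1$ is bounded because $F[\hat s,s]=0$ for large $s$. The last claim follows from \eqref{gapj} and Lemma \ref{relax0}.
\end{proof}

We now fix the truncations. Let $b_1$ be the square of a smooth nondecreasing function that vanishes on $[0,1]$ and is constant on $[2,\infty)$. We normalize it by $\int_1^\infty b_1(r)r^{-2}dr=1$, and set
\[
\beta_1(y)=y\int_y^\infty b_1(r)r^{-2}dr,\qquad\beta_L(y)=L\beta_1(y/L),\qquad b_L(y)=Lb_1(y/L).
\]
The level $L$ will be a power of $2$. The function $\beta_L$ is concave and nondecreasing. It equals $y$ on $[0,L]$ and is constant on $[2L,\infty)$. Furthermore
\begin{equation}\label{trunc}
b_L=\beta_L-y\beta_L',\qquad0\le b_L\le\beta_L\le2L,\qquad\sqrt y\,\beta_L'\le\sqrt{\beta_L},\qquad b_L\le2(\beta_L-\beta_{L/2}).
\end{equation}
The last inequality follows from $\partial_L\beta_L(y)=b_1(y/L)$ and the monotonicity of $b_1$. By scaling, the smooth functions $\sqrt{\beta_L(s^2)}$ and $\sqrt{b_L(s^2)}$ have derivatives bounded independently of $L$.

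For fixed $L$ we write $\beta=\beta_L$, $b=b_L$ and
\[
N=\av{\beta(G)},\qquad h=\frac{\beta(G)-N}\eps,\qquad J^\eps=\av{vh}.
\]

\begin{lem}\label{moments}
For fixed $L$, the family $h$ is bounded in $\LL^2(wM)$, and the following holds.
\begin{enumerate}
\item[\textbf{(a)}] With $R$ bounded in $\LL^1(M)$,
\begin{equation}\label{ion}
\Big(\eps\partial_t+v\cdot\nabla_x+\frac zmE^\eps\cdot\nabla_v\Big)\beta(G)+\Omega h-z(E^\eps\cdot v)G\beta'(G)=2s\beta'(G)\I[q]+\eps R .
\end{equation}
\item[\textbf{(b)}] We have $\partial_tN+\dv J^\eps=S=S_1+S_2+S_3$, where each $S_i$ is bounded in $L^1$ and
\begin{gather*}
S_1=-\frac z\eps E^\eps\cdot\av{v\,b(G)},\qquad S_2\ge-C_L\int\one_{\{G'>L\}}(|g_*|+|g_*'|)|q|\,d\mu,\\
S_3\ge2\sum_{k\ge1}\int s\beta'(G)\sqrt{G_{k*}}\,q_{jk}\,d\mu_{jk}.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $h$ is Lemma \ref{relaxj} with $F(s)=\beta(s^2)$.

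\smallskip\noindent\textbf{(a)} Since $\Omega N=0$, the singular magnetic term $\eps^{-1}\Omega\beta(G)$ equals $\Omega h$. The rest follows from \eqref{fact} and $\sqrt{G_{0*}}=1+\eps g_*/2$.

\smallskip\noindent\textbf{(b)} Average \eqref{ren} and divide by $\eps$. The electric field gives $S_1$, which is bounded in $L^1$ by Lemma \ref{relaxj} with $F(s)=b(s^2)$. Collisions between ions give $S_3$, whose properties follow from \eqref{fact}. Exchanging primed and unprimed variables in the remaining term, we get
\[
S_2=\int_{\{s<s'\}}d\,\Big(q^2+\frac2\eps s\sqrt{G_{0*}}\,q\Big)d\mu,\qquad d=\beta'(G)-\beta'(G')\in[0,1].
\]
Here $d=0$ unless $G\le2L$ and $G'>L$. Lemma \ref{relaxj} with $F(s)=\beta'(s^2)$ yields
\[
\eps^{-1}d\sqrt{G_{0*}}\le\eps^{-1}d+|g_*|\le C_L(|q|+|g_*|+|g_*'|),
\]
so $S_2$ is bounded in $L^1$. The integrand is negative only where $q<0$. At such points of $\mathcal O$, \eqref{shat} gives $0<s'-s<\hat s-s$. Hence the term $|q|$ can be dropped from the last bound at these points, as it can outside $\mathcal O$.
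\end{proof}

\section{Compactness of the family of solutions}\label{compact}

We use the averaging lemma of \cite[Appendix 2]{MT}, in the form stated in \cite[Lemma 4.2]{H}. It applies on the torus after localization in $x$.

\begin{lem}\label{avlem}
Let $\eps\partial_th^\eps+v\cdot\nabla_xh^\eps=h_0^\eps+\nabla_v\cdot h_1^\eps$. Assume that, locally in $v$, the family $h^\eps$ is bounded in $L^2$ and $h_0^\eps,h_1^\eps$ are bounded in $L^1$. Then for $\varphi\in C_c^\infty(\R^3)$,
\[
\lim_{y\to0}\sup_\eps\Big\|\int\big(h^\eps(t,x+y,v)-h^\eps(t,x,v)\big)\varphi(v)\,dv\Big\|_{L^1}=0 .
\]
\end{lem}

We also use repeatedly the following consequence of Vitali's theorem. If a family has equi-integrable squares, its product with a bounded family that tends to $0$ in measure tends to $0$ in $L^2$.

For $L\ge2$ let $\hat g=(\beta_L(G_0)-1)/\eps$. Then $|\hat g|\le C_L\min(|g|,1/\eps)$, and \eqref{ren} gives
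\begin{equation}\label{neutral}
\begin{split}
(\eps\partial_t+v\cdot\nabla_x)\hat g={}&\beta_L'(G_0)\,\I_{00}\big[2\sqrt{G_0G_{0*}}\,q_{00}+\eps^2q_{00}^2\big]\\
&+\beta_L'(G_0)\sum_{j\ge1}\I_{0j}\big[2\eps\sqrt{G_0G_{j*}}\,q_{0j}+\eps^2q_{0j}^2\big].
\end{split}
\end{equation}

\begin{prop}\label{comp0}
The neutral fluctuations have the following properties.
\begin{enumerate}
\item[\textbf{(a)}] The family $Z^2$ is equi-integrable on $\Q$.
\item[\textbf{(b)}] $U\to0$ in $L^1$ and $g-\Pi g\to0$ in $\LL^2(wM_0)$. In particular $g^2$ is equi-integrable in $\LL^1(wM_0)$.
\item[\textbf{(c)}] $\sup_\eps\|u^\eps(\cdot,\cdot+y)-u^\eps\|_{L^2}\to0$ as $y\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(a)} This is the mixing argument of \cite{GS02,GS09}. For $L\ge8$ we have
\[
Z^2\le4\av{\hat g^2}_0+\frac C{\eps^2\ln L}\av{H(G_0)}_0 .
\]
The equation for $\hat g^2$ is \eqref{neutral} multiplied by $2\hat g$. Since $|\hat g|\sqrt{G_{0*}}\le C_L(|g|+|g_*|)$ and $\eps|\hat g|\le C_L$, its right-hand side is bounded in $\LL^1(M_0)$.

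Let $\mathcal A=\{Z>\lambda\}\subset\Q$. Its time sections have measure at most $C\lambda^{-2}$. Integrating along characteristics over a time $\eps\tau$, with $\tau\in(0,1)$, gives
\[
\int_{\mathcal A}\av{\hat g^2}_0\le C_L(\tau+\eps)+\int_\Q\av{\one_{\mathcal A}(t+\eps\tau,x+\tau v)\,\hat g^2}_0 .
\]

Next let $\eta\in(0,1)$. Where $\eps Z\ge\eta$ we have $|\hat g|\le C_LZ/\eta$. Elsewhere we use $|\hat g|\le C_L(|\Pi g|+|g-\Pi g|)$ and Lemma \ref{relax0}(a). Thus $\hat g^2\le C_{L,\eta}Z^2w^4+d$, where $d$ has norm at most $C_L(\eta^2+\eps^2)$ in $\LL^1(M_0)$. The change of variables $v\mapsto x+\tau v$ shows that
\[
\av{\one_{\mathcal A}(t+\eps\tau,x+\tau v)w^4}_0\le C\tau^{-3}\lambda^{-2}.
\]
Altogether,
\[
\limsup_{\eps\to0}\int_{\{Z>\lambda\}}Z^2\le\frac C{\ln L}+C_L(\tau+\eta^2)+\frac{C_{L,\eta}}{\tau^3\lambda^2}.
\]
Let $\lambda\to\infty$, then $\tau,\eta\to0$, then $L\to\infty$.

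\smallskip\noindent\textbf{(b)} Since $\eps Z\to0$ in measure, (a) gives $U\to0$ in $L^1$. Now apply Lemma \ref{relax0}(b), and Lemma \ref{relax0}(c) with $k$ arbitrarily large.

\smallskip\noindent\textbf{(c)} Apply Lemma \ref{avlem} to \eqref{neutral}. By the $L^2$ bound on $\hat g$, its conclusion extends to $\varphi=vM_0$. By (b) we have $\hat g-g\to0$ in $\LL^2(M_0)$, so the claim holds in $L^1$. It then holds in $L^2$ by (a).
\end{proof}

\begin{prop}\label{compj}
For each $j\ge1$ there is $n_j\in L^\infty(0,T;L^1_x)$ such that $G_j\to n_j$ in $\LL^1(wM_j)$. Moreover $E^\eps\to E$ weakly in $L^2$ and strongly in $L^p$ for $p<2$, and $E$ solves the Poisson equation in \eqref{lim}.
\end{prop}

\begin{proof}
Fix $L$. Since $\Omega h=\frac zm\nabla_v\cdot((v\times B)h)$, Lemma \ref{avlem} applies to \eqref{ion}. As $\beta(G)=N+\eps h$, the family $N$ is equicontinuous in $L^1$ under translations in $x$. By Lemma \ref{moments}(b), $\partial_tN$ is bounded in $L^1(0,T;W^{-1,1}_x)$. Hence $N$ is relatively compact in $L^1$.

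The entropy bound gives $\|G-N\|_{\LL^1(M)}\le C/\ln L+C_L\eps$. So $G$ converges in $\LL^1(M)$ to a function $n(t,x)$, and the bound on $\av{w^2G}$ allows the weight $w$. Finally $\nabla\Delta^{-1}$ is bounded on $L^1(\T^3)$, and we interpolate with the $L^2$ bound on $E^\eps$.
\end{proof}

Let $\mathsf q_{jk}$ and $\mathsf g=\alpha+u\cdot v+\frac12\theta|v|^2$ be the weak $L^2$ limits of $q_{jk}$ and $g$. For a fixed ion species we define the mean-zero function
\[
\Gamma^\eps=m\,u^\eps\cdot v+\tfrac12\theta^\eps(m|v|^2-3),
\]
and we denote its weak limit by $\Gamma$.

\begin{lem}\label{fine}
In Lemma \ref{relaxj}, put $c_F=\frac12\sqrt n\,F'(\sqrt n)$. Then, with $C$ independent of $F$,
\[
\av{w(r_F-c_F\Gamma^\eps)^2}^{1/2}\le C\|F'\|_\infty Y+o_2(1).
\]
Any weak limit $\tilde r$ of $r_F-c_F\Gamma^\eps$ satisfies $\tilde r'-\tilde r=F'(\sqrt n)\,\mathsf q$.
\end{lem}

\begin{proof}
The functions $s,s',\hat s$ tend to $\sqrt n$ in measure, and $\one_{\mathcal O}\to1$. Hence $\tau\to F'(\sqrt n)$ and $\tau_1\to c_F$, boundedly and in measure. Conservation of momentum and energy gives $(\Pi g)_*-(\Pi g)_*'=(\Gamma^\eps)'-\Gamma^\eps$. By Proposition \ref{comp0}(b),
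\[
(r_F-c_F\Gamma^\eps)'-(r_F-c_F\Gamma^\eps)-\tau q\to0\quad\text{in }\LL^2(\mu).
\]
The first claim now follows from \eqref{gapj}, and the second by taking weak limits.
\end{proof}

\section{Taking limits in the renormalized equations}\label{limits}

We write $\E=E+u\times B$. For each ion species we fix $\xi(v)=v\,\zeta(|v|)\in C_c^\infty(\R^3)$ with $\av{\xi\otimes v}=\mathrm{Id}$.

\begin{prop}\label{flux}
For each ion species the following holds.
\begin{enumerate}
\item[\textbf{(a)}] $W=2\nabla\sqrt n-z\sqrt n\,\E$ belongs to $L^2$.
\item[\textbf{(b)}] For each $L$, the weak limit of $J^\eps$ equals $J:=nu-\sqrt n\,DW$ on $\{n<L\}$.
\item[\textbf{(c)}] $2\sqrt n\int v_*\mathsf q\,d\mu=-\sqrt n\,W+z(J-nu)\times B$ and $2\int\mathsf q^2d\mu\ge W\cdot DW$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(a)} Apply Lemma \ref{fine} with $F(s)=\beta(s^2)$. The weak limit of $h$ is $n\beta'(n)\Gamma+\tilde h$, where $\av{\tilde h}=0$ and
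\begin{equation}\label{htilde}
\tilde h'-\tilde h=2\sqrt n\,\beta'(n)\,\mathsf q .
\end{equation}
In \eqref{ion}, the bounded functions $\beta(G)$, $G\beta'(G)$ and $s\beta'(G)$ converge in measure, so we can pass to the limit. Since $\Omega\Gamma=-z\,v\cdot(u\times B)$, we obtain
\begin{equation}\label{celleq}
-\I[\tilde h'-\tilde h]+\Omega\tilde h=-v\cdot\big(\nabla\beta(n)-zn\beta'(n)\E\big).
\end{equation}
Test this with $\xi M$. By \eqref{htilde} and \eqref{gapj},
\[
\nabla\beta_L(n)=\sqrt n\,\beta_L'(n)\,(W_L+z\sqrt n\,\E),\qquad|W_L|^2\le C\int\mathsf q^2d\mu,
\]
with $C$ independent of $L$. Divide by $(\beta_L(n)+\eta)^{1/2}$, and let $L\to\infty$ and $\eta\to0$. By \eqref{trunc} the factor $\sqrt n\,\beta_L'(n)(\beta_L(n)+\eta)^{-1/2}$ is at most $1$, and it tends to $\one_{\{n>0\}}$. Since $\sqrt n\,\E\in L^1$, this proves (a).

\smallskip\noindent\textbf{(b)} On $\{n<L\}$ the right-hand side of \eqref{celleq} is $-\sqrt n\,v\cdot W$. By density, at almost every point of this set,
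\begin{equation}\label{cellweak}
\mathfrak a(\tilde h,\varphi)-\av{\tilde h\,\Omega\varphi}=-\sqrt n\,\av{\varphi\,v\cdot W}\quad\text{for all }\varphi\in V.
\end{equation}
Let $P$ be the projection onto spherical harmonics of degree one. Its range is $V$. By rotation invariance it is orthogonal both in $L^2(M\,dv)$ and for $\mathfrak a$. Thus $P\tilde h$ solves \eqref{cell} with $\mathsf e=-\sqrt n\,W$, and $\av{v\tilde h}=-\sqrt n\,DW$. Since $\av{v\Gamma}=u$, the claim follows.

\smallskip\noindent\textbf{(c)} We work on $\{n<L\}$, with $L$ arbitrary. As $\mathsf q$ is odd and $v_*-v_*'=m(v'-v)$, identity \eqref{htilde} gives $2\sqrt n\int v_*\mathsf q\,d\mu=m\,\mathfrak a(\tilde h,v)$. The first formula is then \eqref{cellweak} with $\varphi=mv$. Next,
\[
2n\int\mathsf q^2d\mu=\mathfrak a(\tilde h,\tilde h)\ge\mathfrak a(P\tilde h,P\tilde h)=n\,W\cdot DW,
\]
and $W=0$ almost everywhere on $\{n=0\}$.
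\end{proof}

\begin{prop}\label{NS}
The field $u$ is divergence free and lies in $L^\infty(0,T;L^2_x)\cap L^2(0,T;H^1_x)$. It satisfies $\nu\int|\nabla u|^2dx\le\iint\mathsf q_{00}^2\,d\mu_{00}\,dx$ for almost every $t$. With initial value $u^\ini$, it solves
\[
\partial_tu+\dv(u\otimes u)+\nabla p=\nu\Delta u+2\sum_{j\ge1}\sqrt{n_j}\int v_*\mathsf q_{j0}\,d\mu_{j0}.
\]
\end{prop}

\begin{proof}
Take $L=2$ and set
\[
\check g=\hat g\,\one_{\{|v|\le\eps^{-1/4}\}},\qquad\kappa=\sqrt{G_0}\,\beta_2'(G_0)\one_{\{|v|\le\eps^{-1/4}\}},\qquad\mathcal C=\mathcal B\cup\{|v|>\eps^{-1/4}\}.
\]
The functions $\kappa$ and $\eps\check g$ are bounded. Outside $\mathcal C$ we have $\check g=g+\eps g^2/4$ and $\kappa=1+\eps g/2$. By Lemma \ref{relax0}(b) and Proposition \ref{comp0}(b),
\begin{equation}\label{weights}
\eps^{-1}\one_{\mathcal C}\to0,\qquad g\one_{\mathcal C^c}-\Pi g\to0\qquad\text{in }\LL^2(w^kM_0)\text{ for every }k.
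\end{equation}
For $\varphi\in\{v,|v|^2\}$, equation \eqref{neutral} gives
\begin{equation}\label{law}
\partial_t\av{\varphi\check g}_0+\frac1\eps\dv\av{v\varphi\check g}_0=\frac2\eps\int\varphi\kappa\sqrt{G_{0*}}\,q_{00}\,d\mu_{00}+2\sum_{j\ge1}\int\varphi\kappa\sqrt{G_{j*}}\,q_{0j}\,d\mu_{0j}+o_1(1).
\end{equation}
Indeed, the terms quadratic in $q_{0k}$ are at most $C\eps^{1/2}Y^2$.

\smallskip\noindent\emph{Step 1: the collision terms.} The symmetries of $q_{00}$ give
\[
\int\varphi\,\big(1+\tfrac\eps2(\Pi g+(\Pi g)_*)\big)q_{00}\,d\mu_{00}=0,
\]
because $\varphi+\varphi_*$ and $\Pi g+(\Pi g)_*$ are collision invariants. So the first term on the right of \eqref{law} equals
\[
\int\varphi\Big[\Big(\frac{2(\kappa-1)}\eps-\Pi g\Big)+\kappa\,(g-\Pi g)_*+(\kappa-1)(\Pi g)_*\Big]q_{00}\,d\mu_{00}.
\]
After multiplication by $\varphi$, the three terms in the bracket tend to $0$ in $\LL^2(\mu_{00})$. This follows respectively from \eqref{weights}, Proposition \ref{comp0}(b) and Proposition \ref{comp0}(a). The whole term is therefore $o_1(1)$.

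By Proposition \ref{compj}, $\varphi\kappa\sqrt{G_{j*}}\to\varphi\sqrt{n_j}$ in $\LL^2(\mu_{0j})$. Hence the sum in \eqref{law} converges weakly in $L^1$. For $\varphi=v$ its limit is the force in the statement.

\smallskip\noindent\emph{Step 2: the stress.} By \eqref{weights},
\[
\eps^{-1}\av{A\check g}_0=\eps^{-1}\av{Ag}_0+\tfrac14\av{A(\Pi g)^2}_0+o_1(1).
\]
Since $A=\mathcal L\hat A$, identity \eqref{bil} gives
\[
\eps^{-1}\av{Ag}_0=-2\int\hat Aq_{00}\,d\mu_{00}+\frac12\int\hat A(g'g_*'-gg_*)\,d\mu_{00}.
\]
The last integral is a continuous quadratic form on $L^2(wM_0\,dv)$, so we may replace $g$ by $\Pi g$ up to $o_1(1)$. As $(\Pi g+(\Pi g)_*)^2$ is a collision invariant, this term becomes $\frac14\av{A(\Pi g)^2}_0$. Therefore
\begin{equation}\label{stress}
\eps^{-1}\av{A\check g}_0=u^\eps\otimes u^\eps-\tfrac13|u^\eps|^2\mathrm{Id}-2\int\hat Aq_{00}\,d\mu_{00}+o_1(1).
\end{equation}

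The limit of \eqref{neutral} is $v\cdot\nabla_x\mathsf g=2\I_{00}[\mathsf q_{00}]$. Its average gives $\dv u=0$. Testing it with $\hat A$ gives
\[
2\int\hat A\,\mathsf q_{00}\,d\mu_{00}=2\nu\Sigma,\qquad\Sigma=\tfrac12(\nabla u+\nabla u^{\top}).
\]
Thus $\nabla u\in L^2$. Put $\varphi_\Sigma=\hat A:\Sigma$. Symmetrization and the Cauchy--Schwarz inequality yield
\[
2\nu|\Sigma|^2=2\int\varphi_\Sigma\,\mathsf q_{00}\,d\mu_{00}\le\av{\varphi_\Sigma\mathcal L\varphi_\Sigma}_0^{1/2}\Big(\int\mathsf q_{00}^2\,d\mu_{00}\Big)^{1/2}.
\]
Since $\av{\varphi_\Sigma\mathcal L\varphi_\Sigma}_0=2\nu|\Sigma|^2$ and $2\int|\Sigma|^2dx=\int|\nabla u|^2dx$, the dissipation bound follows.

\smallskip\noindent\emph{Step 3: acoustic waves} (see \cite{LiMa}). The functions $\check u=\av{v\check g}_0$ and $\check p=\frac13\av{|v|^2\check g}_0$ are bounded in $L^\infty(0,T;L^2_x)$. We have $\check g-\Pi g\to0$ in $\LL^2(M_0)$, so $\check u=u^\eps+o_2(1)$. By \eqref{law},
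\[
\eps\partial_t\check u+\nabla\check p\to0,\qquad\eps\partial_t\check p+\tfrac53\dv\check u\to0\qquad\text{in }L^1(0,T;W^{-1,1}_x).
\]
Write $\check u=\mathbb P\check u+\nabla\pi$. By \eqref{law} and \eqref{stress}, each Fourier coefficient of $\mathbb P\check u$ has uniformly bounded variation in time. With Proposition \ref{comp0}(c), this gives $\mathbb P\check u\to u$ strongly in $L^2$, and $\nabla\pi\to0$ weakly.

It remains to treat $\dv(\nabla\pi\otimes\nabla\pi)=\Delta\pi\nabla\pi+\frac12\nabla|\nabla\pi|^2$. By Proposition \ref{comp0}(c) we may truncate $\pi$ and $\check p$ to finitely many Fourier modes. Then
\[
\Delta\pi\nabla\pi=-\tfrac35\eps\partial_t(\check p\nabla\pi)-\tfrac3{10}\nabla\check p^{\,2}+o_1(1),
\]
which vanishes in the limit against divergence-free fields. We can now pass to the limit in \eqref{law} with $\varphi=v$.

Finally, $y-\beta_2(y)\le CH(y)$ and $|v|y\le H(y)+e^{|v|}$. Hence $\check u(0)-\eps^{-1}\int vf_0^{\eps,\ini}dv=O(\eps^{3/4})$ in $L^1_x$, which identifies the initial value.
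\end{proof}

\section{Regularity of the limit}\label{regularity}

For one species, the two terms of $W$ are separated in \cite[Lemma 7.1]{MT} and \cite[Lemma 6.1]{H} by a truncation and the Poisson equation. With many charges, truncating each density separately destroys the sign of the Poisson term. We truncate them all together.

\begin{lem}\label{reg}
The functions $\varrho$, $\sqrt{n_j}\,\E$ and $\nabla\sqrt{n_j}$ belong to $L^2$. The functions $n_ju$, $n_jE$ and $J_j$ belong to $L^1$, and $J_j$ is given by the formula in \eqref{lim}.
\end{lem}

\begin{proof}
Let $\mathsf n=\sum_{j\geq1} n_j$, $|W|^2=\sum_{j\ge1}|W_j|^2$ and $\Xi=\varrho/(1+\eta\mathsf n)$ with $\eta>0$. Then $\Xi$ is a bounded, smooth, Lipschitz function of the $\sqrt{n_j}\in L^1(0,T;W^{1,1}_x)$. Since $2\nabla\sqrt{n_j}=W_j+z_j\sqrt{n_j}\,\E$,
\[
\nabla\Xi=\frac{(1+\eta\mathsf n)\sum z_j^2n_j-\eta\varrho^2}{(1+\eta\mathsf n)^2}\,\E+O\Big(\frac{\sqrt{\mathsf n}\,|W|}{1+\eta\mathsf n}\Big),
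\]
with a constant independent of $\eta$. In particular $\nabla\Xi\in L^2$. By the Cauchy--Schwarz inequality, $\varrho^2\le\mathsf n\sum z_j^2n_j$. So the numerator is at least $\sum z_j^2n_j\ge c\,\mathsf n$.

We have $\dv\E=\varrho+d$, where $d=\dv(u\times B)\in L^2$ by Proposition \ref{NS}. Testing with $\Xi$ gives $\int_\Q\nabla\Xi\cdot\E+\int_\Q\Xi(\varrho+d)=0$. By Young's inequality,
\[
\int_\Q\frac{\mathsf n|\E|^2}{(1+\eta\mathsf n)^2}+\int_\Q\frac{\varrho^2}{1+\eta\mathsf n}\le C\int_\Q(|W|^2+d^2).
\]
Letting $\eta\to0$ proves the $L^2$ bounds. By interpolation, $\sqrt{n_j}$ and $u$ lie in $L^{10/3}$, so $n_ju\in L^1$. The other claims follow.
\end{proof}

By Proposition \ref{flux}(c), the force in Proposition \ref{NS} is now $\sum_j(-\nabla n_j+z_jn_jE+z_jJ_j\times B)$. The gradients are absorbed in the pressure, and the momentum equation in \eqref{lim} is proved.

\section{The continuity equations}\label{continuity}

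Fix an ion species. We would like to let $\eps\to0$ and then $L\to\infty$ in Lemma \ref{moments}(b). But $S_1$ is a product of two factors that may both concentrate in $L^2$, and our bound on it grows with $L$. We therefore average $N$ slightly above the mean free path and renormalize again, at a level $K$ far below $L$. Where the averaged density is below $K$, the term $S_1$ is small for well-chosen $L$. The second renormalization produces a gradient term, which we estimate using the Poisson equation.

\subsection{Choice of the scales and levels}

Set
\[
\ell=\eps|\ln\eps|^{1/4},\qquad\ell_1=\eps|\ln\eps|^{1/2},\qquad\ov\Phi=e^{\ell^2\Delta}\Phi,\qquad E^\sharp=e^{\ell_1^2\Delta}E^\eps .
\]
We have $\eps\ll\ell\ll\ell_1$, and $\|\nabla\ov\Phi\|_{L^p}\le C\ell^{-1}\|\Phi\|_{L^p}$ for all $p$.

\begin{lem}\label{field}
We have $E^\eps-E^\sharp=o_\infty(1)+\eps\,o_1(1)$ and $\ell\,\nabla E^\sharp=o_2(1)$.
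\end{lem}

\begin{proof}
The second claim follows from $\|\nabla E^\sharp\|_{L^2}\le C/\ell_1$. For the first, write
\[
E^\sharp-E^\eps=\int_0^{\ell_1^2}\nabla e^{r\Delta}\varrho^\eps\,dr .
\]
This operator has norm at most $C\ell_1$ on $L^1$ and on $L^\infty$. Split $\varrho^\eps$ according to whether $|\varrho^\eps|\le\eps^{-1/2}$. The bounded part contributes $O(\ell_1\eps^{-1/2})$ in $L^\infty$. By the entropy bound, the other part contributes $O(\ell_1/|\ln\eps|)$ in $L^1$.
\end{proof}

Fix $\delta\in(0,1/8)$. Choose $K$ and $\psi\in C_c^\infty((1/\delta,K))$ with $0\le y\psi(y)\le\delta$ and $\int\psi=1$. Define $\vartheta$ and $\Psi$ by
\[
\vartheta(0)=\Psi(0)=0,\qquad\vartheta'(y)=\int_y^\infty\psi,\qquad\Psi'(y)=y\psi(y).
\]
For $L=2^k$ write $N_k=\av{\beta_L(G)}$ and $\mathsf b_k=\av{b_L(G)}$. After a diagonal extraction, the following limits exist:
\[
\gamma_k=\lim_{\eps\to0}\int_\Q\one_{\{\ov{N_k}\le K\}}\,\ov{\mathsf b_k}\,|E^\sharp|^2 .
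\]

\begin{lem}\label{level}
We have $\liminf_{k\to\infty}k\gamma_k=0$.
\end{lem}

\begin{proof}
By \eqref{trunc}, $\ov{N_k}$ is nondecreasing in $k$ and $\ov{\mathsf b_k}\le2(\ov{N_k}-\ov{N_{k-1}})$. Hence
\[
\sum_{k\ge1}\one_{\{\ov{N_k}\le K\}}\ov{\mathsf b_k}\le2K .
\]
So $\sum\gamma_k\le CK<\infty$, which implies the claim.
\end{proof}

From now on $L=2^k>K$ is fixed and we drop the index $k$ from $N$ and $\mathsf b$. Constants $C$, including those in pointwise bounds written $O(\cdot)$, are independent of $\eps$, $k$ and $\delta$. The terms $o(1)$, $o_p(1)$ and $O_1(\eps)$ may depend on $k$ and $\delta$.

We have $\ov N\to\beta(n)$ in measure. Since $L>K$, the functions $\vartheta(\ov N)$, $\vartheta'(\ov N)$ and $\Psi(\ov N)$ converge boundedly and in measure to $\vartheta(n)$, $\vartheta'(n)$ and $\Psi(n)$.

\subsection{The source term}

\begin{lem}\label{source}
With $S^-=\max(-S,0)$,
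\[
\limsup_{\eps\to0}\int_\Q\vartheta'(\ov N)\,\ov{S^-}\le C(k\gamma_k+2^{-k})^{1/2}.
\]
\end{lem}

\begin{proof}
The integral equals $\int_\Q\varpi S^-$, where $\varpi=\ov{\vartheta'(\ov N)}\in[0,1]$. This weight tends in measure to $\vartheta'(n)$, which vanishes for $n\ge K$.

It follows that $\varpi\one_{\{G'>L\}}\to0$ in measure. By Lemma \ref{moments}(b) and Proposition \ref{comp0}(b), $\int_\Q\varpi S_2^-\to0$. For each ion species $i$, the factor $s\beta'(G)\sqrt{G_{i*}}$ converges in $\LL^2(\mu_{ji})$ to a function of $(t,x)$ alone. Since $\int q_{ji}\,d\mu_{ji}=0$, we get $S_3^-=o_1(1)$.

We turn to $S_1$. The factor $\eps^{-1}\av{v\,b(G)}$ is bounded in $L^2$ and is at most $C_L/\eps$. By Lemma \ref{field} we may replace $E^\eps$ by $E^\sharp$. With $F(s)=\sqrt{b(s^2)}$,
\[
\eps^{-1}|\av{v\,b(G)}|=\big|\av{v\,(F(s)+\av{F(s)})\,r_F}\big|\le C\av{w\,b(G)}^{1/2}\av{wr_F^2}^{1/2}.
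\]
Here $\|F'\|_\infty\le C$, and $c_F=0$ on $\{n\le L\}$. Lemma \ref{fine} therefore gives $\limsup\int_\Q\varpi\av{wr_F^2}\le C$.

Splitting the velocities at $|v|=k$ and using $b\le2^{k+1}$, we find $\av{w\,b(G)}\le Ck\,\mathsf b+C2^{-k}$. Finally, we use $|E^\sharp(x-y)|^2\le2|E^\sharp(x)|^2+2|E^\sharp(x-y)-E^\sharp(x)|^2$ under the convolution, and obtain
\[
\int_\Q\varpi\,\mathsf b\,|E^\sharp|^2=\int_\Q\vartheta'(\ov N)\,\ov{\mathsf b|E^\sharp|^2}\le2\int_\Q\one_{\{\ov N\le K\}}\ov{\mathsf b}\,|E^\sharp|^2+CL\ell^2\|\nabla E^\sharp\|_{L^2}^2 .
\]
The right-hand side tends to $2\gamma_k$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{The gradient term}

Put $X^2=\int_\Q\psi(\ov N)|\nabla\ov N|^2$, which is finite for each $\eps$. Put also $\tilde Y=(\ov{Y^2})^{1/2}$, which is bounded in $L^2$.

We call a family \emph{negligible} if it has the form $o_2(1)+O_1(\eps)$, and we denote any such family by $\mathcal R$. This class is stable under $\Phi\mapsto\ov\Phi$ and under multiplication by bounded functions. Since $|\nabla\ov N|\le CL/\ell$ and $\eps/\ell\to0$,
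\begin{equation}\label{negl}
\int_\Q\psi(\ov N)|\nabla\ov N|\,|\mathcal R|=o(1)(1+X).
\end{equation}

\begin{lem}\label{current}
Let $J_\xi=\av{\xi h}$. On $\{\ov N\le K\}$,
\[
\ov{J^\eps}=\ov Nu^\eps+O\big(\ov N^{1/2}\tilde Y\big)+\mathcal R,\qquad
\ov{J_\xi\times B}=m\ov Nu^\eps\times B+O\big(\ov N^{1/2}\tilde Y\big)+\mathcal R .
\]
\end{lem}

\begin{proof}
Take $F(s)=\sqrt{\beta(s^2)}$. Then $J^\eps=2\av{F(s)}\av{vr_F}+\eps\av{vr_F^2}$, and the last term is $O_1(\eps)$. We have $\av{F(s)}\le\sqrt N$, and $2\av{F(s)}c_F\to n\beta'(n)$ boundedly and in measure. By Lemma \ref{fine},
\[
J^\eps=n\beta'(n)u^\eps+O(\sqrt N\,Y)+\mathcal R .
\]
Now apply the bar. By the Cauchy--Schwarz inequality, $\ov{\sqrt NY}\le\ov N^{1/2}\tilde Y$. By Proposition \ref{comp0}(a) and (c), the first term changes only by $o_2(1)$. Since $(\ov N-n\beta'(n))\one_{\{\ov N\le K\}}\to0$ in measure, the first formula follows. The second is proved in the same way, using $\av{\xi\Gamma^\eps}=mu^\eps$.
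\end{proof}

\begin{lem}\label{gradient}
We have $\limsup X^2\le C\delta(1+\gamma_k)$. Moreover, for every Lipschitz matrix field $\mathsf A$ on $\Q$,
\begin{equation}\label{pair}
\int_\Q\nabla\Psi(\ov N)\cdot\mathsf Au^\eps\to\int_\Q\nabla\Psi(n)\cdot\mathsf Au .
\end{equation}
\end{lem}

\begin{proof}
Test \eqref{ion} with $\xi M$. We have $\av{\nabla_v\xi}=m\,\mathrm{Id}$. The functions $\beta(G)-N$ and $b(G)-\mathsf b$ are $O(\eps)$ in $\LL^2(M)$. Using also $s\beta'(G)\le\sqrt{\beta(G)}$, we get
\[
\eps^2\partial_tJ_\xi+\nabla N+\eps\dv\av{\xi\otimes v\,h}=z(N-\mathsf b)E^\eps+\frac zmJ_\xi\times B+O(\sqrt N\,Y)+O_1(\eps).
\]
Apply the bar. The third term on the left becomes $O(\eps/\ell)$ in $L^2$. By Lemma \ref{field}, replacing $E^\eps$ by $E^\sharp$ makes a negligible error. So does taking $E^\sharp$ out of the bar, since the commutator has $L^2$ norm at most $CL\ell\|\nabla E^\sharp\|_{L^2}$. With Lemma \ref{current}, on $\{\ov N\le K\}$,
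\begin{equation}\label{gradN}
\nabla\ov N=-\eps^2\partial_t\ov{J_\xi}+z\ov N(E^\sharp+u^\eps\times B)-z\,\ov{\mathsf b}\,E^\sharp+O\big(\ov N^{1/2}\tilde Y\big)+\mathcal R .
\end{equation}

We multiply by $\psi(\ov N)\nabla\ov N=-\nabla\vartheta'(\ov N)$ and integrate over $\Q$. Both $\ov N$ and $\ov{J_\xi}$ are absolutely continuous in time and smooth in $x$. After integrating by parts, the time derivative contributes
\[
-\eps^2\Big[\int_{\T^3}\vartheta'(\ov N)\dv\ov{J_\xi}\,dx\Big]_0^T-\eps^2\int_\Q\psi(\ov N)\big(\ov S-\dv\ov{J^\eps}\big)\dv\ov{J_\xi}.
\]
This tends to $0$. Indeed $\eps^2|\dv\ov{J_\xi}|\le C_L\eps/\ell$ everywhere, $S$ is bounded in $L^1$, and $\eps\dv\ov{J^\eps}$ and $\eps\dv\ov{J_\xi}$ are $O(\eps/\ell)$ in $L^2$.

For the other terms we use \eqref{negl}, $\ov{\mathsf b}\le\ov N$ and $y\psi(y)\le\delta$. This gives
\begin{equation}\label{X}
X^2\le z\int_\Q\nabla\Psi(\ov N)\cdot(E^\sharp+u^\eps\times B)+C\sqrt{\delta(1+\gamma_k)}\,X+o(1)(1+X).
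\end{equation}
Since $\|\nabla\Psi(\ov N)\|_{L^2}\le\sqrt{\delta K}\,X$, we see first that $X$ is bounded.

To prove \eqref{pair} we may now, by Proposition \ref{comp0}(c), replace $u^\eps$ by its mollification in $x$ at a fixed scale. We then integrate by parts and use the strong convergence of $\Psi(\ov N)$.

For the electric field we use the Poisson equation. As $\varrho^\eps\to\varrho$ in $L^1$,
\[
\int_\Q\nabla\Psi(\ov N)\cdot E^\sharp=-\int_\Q\Psi(\ov N)\,e^{\ell_1^2\Delta}\varrho^\eps\longrightarrow-\int_\Q\Psi(n)\varrho=\int_\Q\nabla\Psi(n)\cdot E .
\]
The integral in \eqref{X} thus tends to $\int_\Q\nabla\Psi(n)\cdot\E$. By Lemma \ref{reg}, the absolute value of this limit is at most $2\delta\|\nabla\sqrt n\|_{L^2}\|\sqrt n\,\E\|_{L^2}\le C\delta$. The bound on $X$ follows.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{cont}
For each ion species, $\partial_tn+\dv J=0$ with initial value $n^\ini$.
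\end{prop}

\begin{proof}
By Lemma \ref{moments}(b) and the chain rule,
\[
\partial_t\vartheta(\ov N)+\dv\big(\vartheta'(\ov N)\ov{J^\eps}\big)=-\psi(\ov N)\nabla\ov N\cdot\ov{J^\eps}+\vartheta'(\ov N)\ov S .
\]
Test this with $0\le\varphi\in C_c^\infty([0,T)\times\T^3)$, and let $\eps\to0$. Constants may now depend on $\varphi$.

By Proposition \ref{flux}(b), $\vartheta'(\ov N)\ov{J^\eps}\to\vartheta'(n)J$ weakly in $L^1$. By the initial entropy bound and Jensen's inequality, $\vartheta(\ov N(0))$ differs from $\ov{n^{\eps,\ini}}$ by at most $C/k+C/|\ln\delta|$ in $L^1_x$. By Lemmas \ref{current} and \ref{gradient}, \eqref{negl} and $\dv u=0$,
\[
\limsup_{\eps\to0}\int_\Q\varphi\,\psi(\ov N)\nabla\ov N\cdot\ov{J^\eps}\le-\int_\Q\Psi(n)\,u\cdot\nabla\varphi+C\delta\sqrt{1+\gamma_k}.
\]
The first term on the right is at most $C\delta$, since $0\le\Psi(n)\le\delta n$ and $nu\in L^1$. Adding Lemma \ref{source}, we obtain
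\begin{multline*}
\int_\Q\big(\vartheta(n)\partial_t\varphi+\vartheta'(n)J\cdot\nabla\varphi\big)+\int_{\T^3}n^\ini\varphi(0)\,dx\\
\le C\Big(\delta\sqrt{1+\gamma_k}+(k\gamma_k+2^{-k})^{1/2}+\frac1k+\frac1{|\ln\delta|}\Big).
\end{multline*}
The left-hand side does not depend on $k$. Let $k\to\infty$ along the sequence given by Lemma \ref{level}, and then let $\delta\to0$. Since $n,J\in L^1$,
\[
\mathcal T(\varphi):=\int_\Q(n\,\partial_t\varphi+J\cdot\nabla\varphi)+\int_{\T^3}n^\ini\varphi(0)\,dx\le0\qquad\text{for all }\varphi\ge0 .
\]
The total mass is conserved in the limit, so $\mathcal T$ vanishes on functions of $t$ alone. Given any test function $\varphi$, choose such a function $\varphi_0\ge|\varphi|$. Then $\mathcal T(\varphi_0\pm\varphi)\le0$ gives $\mathcal T(\varphi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The convergence of $f_j^\eps$ and $E^\eps$ is Proposition \ref{compj}. The neutral momentum converges because
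\[
\eps^{-1}\int vf_0^\eps\,dv=u^\eps+\tfrac\eps4\av{vg^2}_0=u^\eps+O_1(\eps).
\]
By Propositions \ref{flux}, \ref{NS}, \ref{cont} and Lemma \ref{reg}, the limit is a weak solution on $(0,T)$. A diagonal extraction covers all $T$.

It remains to prove \eqref{energy}, which we do as in \cite{BGL}. For any $c<\frac12$ there is $\eta>0$ such that $\eps^{-2}H(G_0)\ge c\,g^2\one_{\{\eps|g|\le\eta\}}$. The function $g\one_{\{\eps|g|\le\eta\}}$ converges weakly to $\mathsf g$, and $\av{\mathsf g^2}_0\ge|u|^2$. For the ions, $\av{H(G_j)}_j\ge H(n_j^\eps)$. Finally,
\[
\mathcal D^\eps\ge\int_{\T^3}\Big(\int q_{00}^2\,d\mu_{00}+2\sum_{j\ge1}\int q_{j0}^2\,d\mu_{j0}\Big)dx .
\]
Integrate the free energy inequality against an arbitrary nonnegative test function of time. Weak lower semicontinuity and the dissipation bounds of Propositions \ref{flux}(c) and \ref{NS} then give \eqref{energy}.
\end{proof}

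\begin{thebibliography}{99}

\bibitem{AS} D. Ars\'enio and L. Saint-Raymond. \emph{From the Vlasov--Maxwell--Boltzmann system to incompressible viscous electro-magneto-hydrodynamics}, Vol. 1. European Mathematical Society, 2019.

\bibitem{BM} C. Baranger and C. Mouhot. Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials. \emph{Rev. Mat. Iberoamericana} 21, 2005.

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore. Fluid dynamic limits of kinetic equations II. \emph{Comm. Pure Appl. Math.} 46, 1993.

\bibitem{BE} N. Ben Abdallah and R. El Hajj. Diffusion and guiding center approximation for particle transport in strong magnetic fields. \emph{Kinet. Relat. Models} 1, 2008.

\bibitem{BDGR} E. Bernard, L. Desvillettes, F. Golse and V. Ricci. A derivation of the Vlasov--Navier--Stokes model for aerosol flows from kinetic theory. \emph{Commun. Math. Sci.} 15, 2017.

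\bibitem{CC} S. Chapman and T. G. Cowling. \emph{The mathematical theory of non-uniform gases}. Third edition, Cambridge University Press, 1970.

\bibitem{CJ} Y.-P. Choi and J. Jung. Quantitative light-particle limit for the Vlasov--Fokker--Planck--Navier--Stokes system. arXiv:2601.19110, 2026.

\bibitem{CI} P. Constantin and M. Ignatova. On the Nernst--Planck--Navier--Stokes system. \emph{Arch. Ration. Mech. Anal.} 232, 2019.

\bibitem{DL} R. J. DiPerna and P.-L. Lions. On the Cauchy problem for Boltzmann equations: global existence and weak stability. \emph{Ann. of Math.} 130, 1989.

\bibitem{EM} N. El Ghani and N. Masmoudi. Diffusion limit of the Vlasov--Poisson--Fokker--Planck system. \emph{Commun. Math. Sci.} 8, 2010.

\bibitem{FS} A. Fischer and J. Saal. Global weak solutions in three space dimensions for electrokinetic flow processes. \emph{J. Evol. Equ.} 17, 2017.

\bibitem{GG} V. Giovangigli and B. Graille. Kinetic theory of partially ionized reactive gas mixtures. \emph{Physica A} 327, 2003.

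\bibitem{GS02} F. Golse and L. Saint-Raymond. Velocity averaging in $L^1$ for the transport equation. \emph{C. R. Math. Acad. Sci. Paris} 334, 2002.

\bibitem{GS04} F. Golse and L. Saint-Raymond. The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels. \emph{Invent. Math.} 155, 2004.

\bibitem{GS09} F. Golse and L. Saint-Raymond. The incompressible Navier--Stokes limit of the Boltzmann equation for hard cutoff potentials. \emph{J. Math. Pures Appl.} 91, 2009.

\bibitem{GJV} T. Goudon, P.-E. Jabin and A. Vasseur. Hydrodynamic limit for the Vlasov--Navier--Stokes equations. I. Light particles regime. \emph{Indiana Univ. Math. J.} 53, 2004.

\bibitem{Gr} H. Grad. Asymptotic theory of the Boltzmann equation II. In \emph{Rarefied Gas Dynamics}, Vol. I, Academic Press, 1963.

\bibitem{H} M. Herda. On massless electron limit for a multispecies kinetic system with external magnetic field. \emph{J. Differential Equations} 260, 2016.

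\bibitem{LeMa} C. D. Levermore and N. Masmoudi. From the Boltzmann equation to an incompressible Navier--Stokes--Fourier system. \emph{Arch. Ration. Mech. Anal.} 196, 2010.

\bibitem{LX} S. Li and L. Xiong. A rigorous derivation of the Vlasov--Navier--Stokes model from multicomponent Boltzmann equations. arXiv:2608.27864, 2026.

\bibitem{L} P.-L. Lions. Compactness in Boltzmann's equation via Fourier integral operators and applications III. \emph{J. Math. Kyoto Univ.} 34, 1994.

\bibitem{LiMa} P.-L. Lions and N. Masmoudi. Une approche locale de la limite incompressible. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 329, 1999.

\bibitem{LMT} B. Lods, C. Mouhot and G. Toscani. Relaxation rate, diffusion approximation and Fick's law for inelastic scattering Boltzmann models. \emph{Kinet. Relat. Models} 1, 2008.

\bibitem{LN} Y.-L. Luo and J.-X. Nie. Global renormalized solutions to Boltzmann systems modeling mixture gases of monatomic and polyatomic species. arXiv:2601.07480, 2026.

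\bibitem{MT} N. Masmoudi and M. L. Tayeb. Diffusion limit of a semiconductor Boltzmann--Poisson system. \emph{SIAM J. Math. Anal.} 38, 2007.

\bibitem{Mi} S. Mischler. On the initial boundary value problem for the Vlasov--Poisson--Boltzmann system. \emph{Comm. Math. Phys.} 210, 2000.

\bibitem{PS} F. Poupaud and J. Soler. Parabolic limit and stability of the Vlasov--Fokker--Planck system. \emph{Math. Models Methods Appl. Sci.} 10, 2000.

\bibitem{WLL} H. Wu, T.-C. Lin and C. Liu. Diffusion limit of kinetic equations for multiple species charged particles. \emph{Arch. Ration. Mech. Anal.} 215, 2015.

\end{thebibliography}

\end{document}
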